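\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[$KK$-trivial Bernoulli shifts via the diagonal]{Equivariant $KK$-triviality of Bernoulli shifts via restriction to the diagonal}
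\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kranz and Nishikawa characterized the separable $C^*$-algebras $A$ in the UCT class whose finite Bernoulli shifts $A^{\otimes Z}$ are all equivariantly $KK$-equivalent to the trivial action on $A$. We give a short proof of their theorem. By restricting a commutative model to the diagonal, we show that $A^{\otimes Z}$ and $A$ annihilate the same objects of $KK^G$ whenever $A\otimes A$ is $KK$-equivalent to $A$. This replaces both the analysis of UHF-algebras and the filtration of tensor powers of extensions in the original proof. We also avoid appealing to the classification of $C^*$-algebras with approximately inner flip.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a group $G$ acts on a set $Z$, then it acts on the power $Y^Z$ of any space $Y$ by moving the coordinates. This is the classical Bernoulli shift. It contains a copy of $Y$ with the trivial action, namely the diagonal.

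For a $C^*$-algebra $A$, the corresponding action permutes the factors of $A^{\otimes Z}$. The case of finite $G$ and $Z$ is the basic input for computing the $K$-theory of wreath products and of many other crossed products \cite{CEKN}, and it is difficult in general \cite{Izumi,Bunke}. Kranz and Nishikawa \cite{KN} determined when these actions are $KK$-theoretically trivial. Their answer involves the flip $\sigma_A\colon a\otimes b\mapsto b\otimes a$ of $A\otimes A$, which is called \emph{approximately inner} if it is a point-norm limit of inner automorphisms.

For a supernatural number $\fn=\prod_p p^{n_p}$, let $M_\fn$ be the associated UHF-algebra and let $\Q_\fn=K_0(M_\fn)$ be the group of fractions whose denominator divides $\fn$. One says that $\fn$ has \emph{infinite type} if every $n_p$ is $0$ or $\infty$. We write $R(G)$ for the complex representation ring of $G$.

\begin{introtheorem}[Kranz--Nishikawa {\cite[Theorem A]{KN}}]\label{thmA}
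For a separable $C^*$-algebra $A$ in the UCT class, the following conditions are equivalent.
\begin{enumerate}
\item $A$ is $KK$-equivalent to a unital, simple, separable, nuclear, $\mathcal Z$-stable $C^*$-algebra $B$ that has approximately inner flip and satisfies $B\otimes B\cong B$.
\item $[\sigma_A]=1$ in $KK(A\otimes A,A\otimes A)$, and $K_*(A\otimes A)\cong K_*(A)$.
\item The flip action and the trivial action of $C_2$ on $A\otimes A$ are $KK^{C_2}$-equivalent.
\item Whenever $G$ is a finite group and $Z$ is a nonempty\footnote{This is implicit in \cite{KN}, since $A^{\otimes\emptyset}=\C$.} finite $G$-set, the Bernoulli shift on $A^{\otimes Z}$ is $KK^G$-equivalent to the trivial action on $A$.
\item There are supernatural numbers $\fm\mid\fn$ of infinite type such that $(K_0(A),K_1(A))$ is isomorphic to $(0,\Q_\fm/\Z)$ or to $(\Q_\fn,\Q_\fm/\Z)$.
\end{enumerate}
If they hold, then $K_*(A^{\otimes Z}\rtimes_r G)\cong K_*(A)\otimes_\Z R(G)$ as $R(G)$-modules, for all $G$ and $Z$ as in \textup{(4)}.
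\end{introtheorem}

The central implication is (5)$\Rightarrow$(4). In \cite{KN} it is first proved for UHF-algebras, by means of an identity in $R(G)$, an equivariant absorption theorem and a homotopy colimit argument. The torsion case is then reduced to this one by Izumi's filtration of the tensor powers of an extension. The other implications rely on the classification of algebras with approximately inner flip \cite{Tikuisis,EST}, on the classification of stably finite simple $C^*$-algebras, and on a computation of $K_0(M_\fn^{\otimes 2}\rtimes C_2)$.

Our proof needs none of these steps. It rests on the following result, where $\simeq_G$ denotes $KK^G$-equivalence and $A$ carries the trivial action.

\begin{introtheorem}[Theorem \ref{thm-ann}]\label{thmB}
Let $A$ be a separable $C^*$-algebra in the UCT class that is $KK$-equivalent to $A\otimes A$, and let $G$ and $Z$ be as in Theorem \ref{thmA}\textup{(4)}. For every separable $G$-$C^*$-algebra $X$,
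\[X\otimes A^{\otimes Z}\simeq_G0\quad\Longleftrightarrow\quad X\otimes A\simeq_G0.\]
\end{introtheorem}

The proof is an induction on $|Z|$. The UCT lets us take $A=C_0(Y)$, so that $A^{\otimes Z}$ and $A$ differ by the complement of the diagonal in $Y^Z$. Every stabilizer in this complement acts intransitively on $Z$, and for such subgroups the tensor power splits into smaller ones. Applying Theorem \ref{thmB} to two mapping cones gives the next statement, which covers the UHF case and the torsion case at once.

\begin{introcorollary}[Corollary \ref{cor-idem}]\label{corC}
Let $A$ be a separable $C^*$-algebra in the UCT class with a $*$-homomorphism $u\colon\C\to A$ or $u\colon A\to\C$ such that $u\otimes\id_A$ is a $KK$-equivalence. Then $A$ satisfies Theorem \ref{thmA}\textup{(4)}.
\end{introcorollary}

The diagonal also gives the self-absorption needed for (3)$\Rightarrow$(5). We prove the required restriction on $K_*(A)$ directly (Proposition \ref{prop-list}). Classification enters only in (2)$\Rightarrow$(1), through the Kirchberg--Phillips theorem.

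Theorem \ref{thmB} is modelled on equivariant stable homotopy theory. There the diagonal computes the geometric fixed points of a norm \cite{HHR}, and this has been used to study norms of smashing localizations; see \cite[Section 3.2]{Carrick} and \cite[Lemma 2.1]{Balderrama}. In $KK$-theory, Bunke \cite{Bunke} studies tensor powers modulo contributions from proper subgroups, and Izumi \cite{Izumi} uses restriction to the diagonal in computations for $C_2$. From \cite{KN} we keep the use of Theorem \ref{thm-power}, the comparison of $A$ and $A^{\otimes Z}$ through their tensor product, and the model algebras and binomial expansion in Corollary \ref{cor-models}.

\section{Tensor powers in equivariant $KK$-theory}

All $C^*$-algebras are separable, $\otimes$ is the minimal tensor product, and $G$ is a finite group. An algebra without a specified action has the trivial one. We write $\simeq$ for $KK$-equivalence and $SB=C_0(\R)\otimes B$.

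We use the standard properties of the UCT class \cite{RS}, \cite[Section 23]{Blackadar}. Its members are exactly the algebras $KK$-equivalent to commutative ones. They satisfy the K\"unneth theorem, they realize all countable $\Z/2$-graded abelian groups as $K$-theory, and they are determined up to $KK$-equivalence by $K$-theory. A $KK$-class between two of them is invertible if it is invertible on $K$-theory.

We also use the following facts about the triangulated category $KK^G$ from \cite{MN}.
\begin{enumerate}
\item[(F1)] The tensor product makes $KK^G$ symmetric monoidal and is exact in each variable. An extension with an equivariant completely positive contractive splitting gives an exact triangle. This applies to every equivariant extension of nuclear algebras (average a Choi--Effros splitting), and to its tensor product with any $G$-$C^*$-algebra.
\item[(F2)] If $H\le G$ and $B=\bigoplus_{gH\in G/H}g(B_0)$ for an $H$-invariant ideal $B_0$, then $KK^G_*(B,D)\cong KK^H_*(B_0,D)$ for all $D$ \cite[(20)]{MN}. In particular, $B_0\simeq_H0$ implies $B\simeq_G0$.
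\item[(F3)] If $B$ is the closure of an increasing sequence of invariant ideals $B_i$ with $KK^G_*(B_i,D)=0$, then $KK^G_*(B,D)=0$. This is the Milnor sequence. It applies by \cite[Proposition 2.6, Lemma 2.7]{MN}, since $B$ has an invariant approximate unit $e_i\in B_i$ and the maps $b\mapsto e_ibe_i$ converge pointwise to the identity.
\end{enumerate}

Finally, tensor powers are functorial on $KK$. This general fact is proved by taking tensor powers of completely positive asymptotic morphisms.

\begin{theorem}[{\cite[Theorem 2.1]{Izumi}, \cite[Lemma 2.4]{CEKN}}]\label{thm-power}
For every finite $G$-set $Z$ there is a functor $KK\to KK^G$ that sends $A$ to $A^{\otimes Z}$ and the class of a $*$-homomorphism $\phi$ to the class of $\phi^{\otimes Z}$. In particular, it sends $KK$-equivalences to $KK^G$-equivalences.
\end{theorem}

The next lemma is an elementary instance of the going-down principle; compare \cite{CEO,MN,AK}. We write $G_y$ for the stabilizer of $y$.

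\begin{lemma}\label{lem-local}
Let $U$ be a second countable, locally compact Hausdorff $G$-space, let $X$ be a $G$-$C^*$-algebra, and put $D=X\otimes C_0(U)$. If $D\simeq_{G_y}0$ for every $y\in U$, then $D\simeq_G0$.
\end{lemma}

\begin{proof}
Every $y\in U$ has a $G_y$-invariant open neighbourhood whose translates, indexed by $G/G_y$, are pairwise disjoint. Cover $U$ by a sequence $W_1,W_2,\dots$ of such sets, with corresponding stabilizers $H_1,H_2,\dots$. Put $U_0=\emptyset$ and $U_i=G\cdot(W_1\cup\dots\cup W_i)$. Then $U_i\setminus U_{i-1}$ is the topological disjoint union of the translates of $W_i\setminus U_{i-1}$. By (F2) and the hypothesis,
\[KK^G_*\bigl(X\otimes C_0(U_i\setminus U_{i-1}),D\bigr)\cong KK^{H_i}_*\bigl(X\otimes C_0(W_i\setminus U_{i-1}),D\bigr)=0.\]
Hence $KK^G_*(X\otimes C_0(U_i),D)=0$ for all $i$ by (F1), and $KK^G(D,D)=0$ by (F3).
\end{proof}

Suppose that $A=C_0(Y)$ and that $Z$ is a nonempty finite $G$-set. Let $U\subset Y^Z$ be the open set of nonconstant functions. Restriction to the diagonal gives an equivariant extension
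\begin{equation}\label{eq-diag}
0\longrightarrow C_0(U)\longrightarrow A^{\otimes Z}\longrightarrow A\longrightarrow0.
\end{equation}

\begin{theorem}\label{thm-ann}
Let $A$ be in the UCT class with $A\otimes A\simeq A$, and let $Z$ be a nonempty finite $G$-set. For every $G$-$C^*$-algebra $X$, we have $X\otimes A^{\otimes Z}\simeq_G0$ if and only if $X\otimes A\simeq_G0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-power} we may take $A=C_0(Y)$. We use induction on $|Z|$, for all $G$ and $X$ simultaneously. The case $|Z|=1$ is trivial.

Suppose first that $G$ acts intransitively, so that $Z=Z_1\sqcup Z_2$ with $Z_1,Z_2$ invariant and nonempty. Two applications of the induction hypothesis give
\begin{align*}
X\otimes A^{\otimes Z_1}\otimes A^{\otimes Z_2}\simeq_G0
&\iff X\otimes A^{\otimes Z_1}\otimes A\simeq_G0\\
&\iff X\otimes A\otimes A\simeq_G0.
\end{align*}
Since $A\otimes A\simeq A$, this settles the intransitive case.

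Now let the action be arbitrary, and suppose that one of $X\otimes A^{\otimes Z}$ and $X\otimes A$ is zero in $KK^G$. A point $y\in U$ is a nonconstant function on $Z$ that is constant on $G_y$-orbits, so $G_y$ acts intransitively on $Z$. By the intransitive case, \emph{both} algebras are zero in $KK^{G_y}$. By \eqref{eq-diag}, so is $X\otimes C_0(U)$. Lemma \ref{lem-local} gives $X\otimes C_0(U)\simeq_G0$. Using \eqref{eq-diag} again, we get $X\otimes A^{\otimes Z}\simeq_G X\otimes A$, so both are zero in $KK^G$.
\end{proof}

\begin{corollary}\label{cor-idem}
Let $A$ be in the UCT class, and let $u\colon\C\to A$ or $u\colon A\to\C$ be a $*$-homomorphism such that $u\otimes\id_A$ is a $KK$-equivalence. Then $A^{\otimes Z}\simeq_GA$ for every nonempty finite $G$-set $Z$.
\end{corollary}

\begin{proof}
The hypothesis gives $A\otimes A\simeq A$. Apply Theorem \ref{thm-ann} to the mapping cone of an equivariant $*$-homomorphism $\phi$. It shows that $\phi\otimes\id_A$ is a $KK^G$-equivalence if and only if $\phi\otimes\id_{A^{\otimes Z}}$ is one.

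For $\phi=u$, the first of these maps is an equivalence by hypothesis, and the second yields $A^{\otimes Z}\simeq_GA\otimes A^{\otimes Z}$. For $\phi=u^{\otimes Z}$, the second map is $(u\otimes\id_A)^{\otimes Z}$, which is an equivalence by Theorem \ref{thm-power}. The first then yields $A\simeq_GA^{\otimes Z}\otimes A$.
\end{proof}

For $\fm$ of infinite type, let $J_\fm=\{f\in C_0((0,1],M_\fm): f(1)\in\C1\}$. Evaluation at $1$ gives an extension
\begin{equation}\label{eq-J}
0\longrightarrow SM_\fm\longrightarrow J_\fm\longrightarrow\C\longrightarrow0.
\end{equation}
Thus $J_\fm$ is in the UCT class, with $K_0(J_\fm)=0$ and $K_1(J_\fm)\cong\Q_\fm/\Z$. By the K\"unneth theorem, $M_\fn\otimes J_\fm\simeq0$ whenever $\fm\mid\fn$.

\begin{corollary}\label{cor-models}
Let $\fm\mid\fn$ be of infinite type, and let $A$ be $M_\fn$, $J_\fm$ or $M_\fn\oplus J_\fm$. Then $A^{\otimes Z}\simeq_GA$ for every nonempty finite $G$-set $Z$.
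\end{corollary}

\begin{proof}
The first two cases follow from Corollary \ref{cor-idem}. For the unit $u\colon\C\to M_\fn$, the map $u\otimes\id_{M_\fn}$ induces the identity of $\Q_\fn=\Q_{\fn^2}$ on $K$-theory. For the quotient map $u\colon J_\fm\to\C$ in \eqref{eq-J}, the kernel of $u\otimes\id_{J_\fm}$ is $SM_\fm\otimes J_\fm\simeq0$.

In the third case,
\[A^{\otimes Z}=\bigoplus_{E\subset Z}M_\fn^{\otimes E}\otimes J_\fm^{\otimes(Z\setminus E)}.\]
If $E\ne\emptyset,Z$, the first two cases show that the $E$-th summand is equivalent to $M_\fn\otimes J_\fm\simeq0$, equivariantly for the stabilizer of $E$. By (F2), the sum over the orbit of $E$ is zero in $KK^G$. What remains is $M_\fn^{\otimes Z}\oplus J_\fm^{\otimes Z}\simeq_GA$.
\end{proof}

\section{Flips that are trivial in $K$-theory}

We first extract two consequences from equivariant triviality of the flip. The second is a case of Segal's localization theorem \cite{Segal}.

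\begin{lemma}\label{lem-C2}
Let $A$ be in the UCT class, and suppose that $A^{\otimes C_2}\simeq_{C_2}B$ for an algebra $B$ with the trivial action. Then $[\sigma_A]=1$ and $K_*(B)[1/2]\cong K_*(A)[1/2]$.
\end{lemma}

\begin{proof}
The $KK$-class underlying an equivariant class intertwines the two actions in $KK$. Applied to the given equivalence, this shows that $[\sigma_A]=1$.

For the second claim take $A=C_0(Y)$, using Theorem \ref{thm-power}, and let $\theta=1-[\mathrm{sgn}]\in R(C_2)$. As $R(C_2)=\Z[\theta]/(\theta^2-2\theta)$, we have $K^{C_2}_*(D)[\theta^{-1}]\cong K_*(D)[1/2]$ for every $D$ with the trivial action.

The action on the space $U$ in \eqref{eq-diag} is free. Hence $K^*_{C_2}(U)=K^*(U/C_2)$, and $\theta$ acts as $1-[L]$ for a line bundle $L$ on $U/C_2$. Every class comes from a relatively compact open subset, on whose closure $1-[L]$ is nilpotent. So $K^*_{C_2}(U)[\theta^{-1}]=0$, and \eqref{eq-diag} gives
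\[K_*(B)[1/2]\cong K^{C_2}_*(A^{\otimes C_2})[\theta^{-1}]\cong K^{C_2}_*(A)[\theta^{-1}]\cong K_*(A)[1/2].\qedhere\]
\end{proof}

\begin{definition}
We say that $A$ has \emph{$K$-trivial flip} if $\sigma_A\otimes\id_D$ induces the identity on $K_*(A\otimes A\otimes D)$ for every $C^*$-algebra $D$.
\end{definition}

This holds if $[\sigma_A]=1$, and it holds if $\sigma_A$ is approximately inner. It is invariant under $KK$-equivalence, because the flip is the symmetry of the monoidal category $KK$.

For approximately inner flips, the next proposition is \cite[Theorem 1.7]{EST}. We follow Tikuisis \cite{Tikuisis} in examining the direct summands of $K$-theory, and Step~1 is a $K$-theoretic version of \cite[Proposition 3.5]{FHRT}. We do not need the description in \cite{EST} of the flip on the $\Tor$-term of the K\"unneth sequence.

\begin{proposition}\label{prop-list}
Let $A$ be in the UCT class with $K$-trivial flip. Then $K_1(A)\cong\Q_\fm/\Z$ with $\fm$ of infinite type, and $K_0(A)$ is zero or isomorphic to $\Q_\fn$ for a supernatural number $\fn$ divisible by $\fm$.
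\end{proposition}

\begin{proof}
By the UCT, a decomposition $K_*(A)=N\oplus N'$ of graded groups is realized by an equivalence $A\simeq B\oplus B'$ with $B,B'$ in the UCT class. The flip of $B\oplus B'$ preserves $B\otimes B$ and exchanges $B\otimes B'$ with $B'\otimes B$. Therefore $B$ has $K$-trivial flip and $K_*(B\otimes B')=0$. By the K\"unneth theorem,
\begin{equation}\label{eq-orth}
N\otimes N'=0=\Tor(N,N').
\end{equation}
Note also that suspending an algebra multiplies the $KK$-class of its flip by $-1$, since the flip of $\R^2$ is a reflection.

\smallskip
\emph{Step 1: neither $K_0(A)$ nor $K_1(A)$ has a summand $\Z/q$ with $q\ge2$.}
Choose an exact triangle $\C\xrightarrow{q}\C\xrightarrow{\iota}P\xrightarrow{\partial}S\C$ in $KK$. Then $P$ is in the UCT class, with $K_0(P)=\Z/q$ and $K_1(P)=0$. There are exact sequences, natural in $D$,
\[K_*(D)\xrightarrow{q}K_*(D)\xrightarrow{\iota_D}K_*(P\otimes D)\xrightarrow{\partial_D}K_{*+1}(D)\xrightarrow{q}K_{*+1}(D).\]
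Since $q$ annihilates $K_*(P)\neq0$, the map $\partial_P$ is surjective and $\iota_P$ is injective. Thus $\iota_P\circ\partial_P\ne0$.

If the summand existed, then $P$ or $SP$ would have $K$-trivial flip. So $\sigma_P\otimes\id_P$ would act on $K_*(P\otimes P\otimes P)$ as $\pm1$. Naturality would then give the contradiction
\begin{align*}
\iota_P\circ\partial_P&=\partial_{P\otimes P}\circ(\id_P\otimes\iota\otimes\id_P)_*\\
&=\partial_{P\otimes P}\circ(\sigma_P\otimes\id_P)_*\circ\iota_{P\otimes P}
=\pm\,\partial_{P\otimes P}\circ\iota_{P\otimes P}=0.
\end{align*}

\smallskip
\emph{Step 2: $K_0(A)$ has no Pr\"ufer summand $\Q_{p^\infty}/\Z$.}
Otherwise $SJ$ has $K$-trivial flip, where $J=J_{p^\infty}$. By Corollary \ref{cor-models} and Lemma \ref{lem-C2} we have $[\sigma_J]=1$, so $[\sigma_{SJ}]=-1$. But $K_*(SJ\otimes SJ)\cong\Q_{p^\infty}/\Z$ is not annihilated by $2$.

\smallskip
\emph{Step 3: conclusion.}
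Write $K_*(A)=T\oplus F$ as graded groups, where $T$ is the largest divisible torsion subgroup. By Kulikov's theorem \cite[\S27]{Fuchs}, an abelian group with nonzero torsion has a nonzero summand that is finite cyclic or a Pr\"ufer group. So $F$ is torsion-free by Step~1. The group $T$ is a direct sum of Pr\"ufer groups, all in odd degree by Step~2. Each prime occurs at most once, by \eqref{eq-orth} and because $\Tor(\Q_{p^\infty}/\Z,\Q_{p^\infty}/\Z)\neq0$. Hence $T\cong\Q_\fm/\Z$ with $\fm$ of infinite type.

The injective K\"unneth map $K_*(A)\otimes K_*(A)\to K_*(A\otimes A)$ intertwines $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$ with the flip. This signed exchange is therefore the identity on $(F\otimes\Q)^{\otimes2}$, which forces $F\otimes\Q$ to be even and of dimension at most one. So $K_1(A)=T$, and $K_0(A)=F$ is zero or isomorphic to some $\Q_\fn$. In the second case \eqref{eq-orth} gives $\Q_\fn\otimes(\Q_\fm/\Z)=0$, which means that $\fm\mid\fn$.
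\end{proof}

To construct the algebra in condition (1), we use the following facts about unital Kirchberg algebras \cite{Phillips}, \cite[Chapters 4, 7 and 8]{Rordam}. They are closed under tensor products, and they absorb $\mathcal O_\infty$ and hence $\mathcal Z$. Two automorphisms with the same $KK$-class are approximately unitarily equivalent. Those in the UCT class are classified by $(K_0,[1],K_1)$, and every such triple with countable abelian groups occurs.

\begin{proof}[Proof of Theorem \ref{thmA}]
(5)$\Rightarrow$(4): By the UCT, $A$ is $KK$-equivalent to $J_\fm$ or to $M_\fn\oplus J_\fm$. Apply Theorem \ref{thm-power} and Corollary \ref{cor-models}.

(4)$\Rightarrow$(2) and (3): The two actions of $C_2$ on a set with two elements show that the flip action and the trivial action on $A\otimes A$ are both $KK^{C_2}$-equivalent to $A$. This gives (3) and $K_*(A\otimes A)\cong K_*(A)$. Lemma \ref{lem-C2} gives $[\sigma_A]=1$.

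(2)$\Rightarrow$(1): Choose a unital Kirchberg algebra $B\simeq A$ with $[1_B]=0$. Then $B\otimes B$ has the same $K$-theory as $B$, and its unit also has class zero. Hence $B\otimes B\cong B$. Since $[\sigma_B]=1$, the flip of $B$ is approximately inner.

(1) or (3)$\Rightarrow$(5): In both cases $A$ has $K$-trivial flip and
\begin{equation}\label{eq-half}
K_0(A\otimes A)[1/2]\cong K_0(A)[1/2].
\end{equation}
This is immediate under (1), and it is Lemma \ref{lem-C2} under (3). By Proposition \ref{prop-list}, it only remains to treat the case $K_0(A)\cong\Q_\fn$ and to show that $\fn$ can be chosen of infinite type.

The K\"unneth theorem gives $K_0(A\otimes A)\cong\Q_{\fn^2}$. An isomorphism between subgroups of $\Q$ is multiplication by a rational number, so \eqref{eq-half} implies that $2n_p=n_p$ for all but finitely many $p$. Replace the finitely many exponents $0<n_p<\infty$ by $0$. This changes neither the isomorphism class of $\Q_\fn$ nor the relation $\fm\mid\fn$, and it makes $\fn$ of infinite type.

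Finally, the Green--Julg theorem and (4) give $R(G)$-linear isomorphisms
\[K_*(A^{\otimes Z}\rtimes_rG)\cong K^G_*(A^{\otimes Z})\cong K^G_*(A)\cong K_*(A)\otimes_\Z R(G).\qedhere\]
\end{proof}

\end{document}
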